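\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathbf{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ms}{\mathscr}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Side}{\mathsf{Side}}
\newcommand{\Spoke}{\mathsf{Spoke}}

\title{Optimal $\varepsilon$-isometric dimension reduction for bounded subsets of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

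\begin{document}

\begin{abstract}
Fix $p\in[1,\infty)$. We prove that any $n$ points in the unit ball of $L_p$ can be mapped to $\ell_p^d$, where $d=O_{p,\e}(\log n)$, so that the $p$-th powers of their distances change by at most $\e$. This removes the incompressibility assumption from a theorem of Eskenazis. We also find the dependence on $\e$. For large $n$, the optimal dimension is
$$\Theta\Big(\frac{\log n}{\e^3}\Big)\ \text{ if } p=1,\qquad \Theta\Big(\frac{\log n}{\e^2}\Big)\ \text{ if } p=2,\qquad e^{\Theta_p(1/\sqrt{\e})}\log n\ \text{ otherwise},$$
the case $p=2$ being known. The same holds if the target may be any subspace of $\ell_p$. For $K$-incompressible subsets of the ball, the optimal number of coordinates is of order $K^p\e^{-2}\log n$ until it reaches the values above. The upper bound rests on an almost isometric embedding of the unit ball of $L_p$ into a uniformly bounded set of random variables. The lower bound combines a five-point form of Clarkson's inequality with a counting argument.
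\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metric dimension reduction}
All spaces in this paper are real, all measures are $\sigma$-finite, and $\B_E$ is the closed unit ball of a normed space $E$. A map between metric spaces has distortion at most $\alpha$ if, after rescaling, it multiplies each distance by a factor in $[1,\alpha]$. We write $A\lesssim B$ or $A=O(B)$ for an inequality that holds up to a constant factor, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may always depend on $p$.

By the Johnson--Lindenstrauss lemma \cite{JL84}, any $n$ points of a Hilbert space embed with distortion $1+\e$ into $\ell_2^d$ with $d\lesssim\e^{-2}\log n$. Larsen and Nelson \cite{LN17} proved that this is optimal (see also \cite{AK17}). No such statement holds in $\ell_1$ \cite{BC05} or in $\ell_\infty$ \cite{Mat96}. The other exponents, surveyed in \cite{Nao18}, have seen progress only recently. Naor and Ren \cite{NR26} showed that for $p>2$, embedding $n$ points of $L_p$ into $\ell_p^d$ with bounded distortion may require $d\gtrsim(\log n/(\log\log n)^2)^{p/2}$. In the positive direction, a preprint of OpenAI \cite{Ope26} obtains distortion $1+\e$ with
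\begin{equation}\label{eq:subpoly}
d\le\exp\big(C_{p,\e}(\log n)^{\gamma(p)}\big),
\end{equation}
where $\gamma(p)=2-p$ for $1<p<2$ and $\gamma(p)=1-2/p$ for $p>2$.

\subsection{Dimensionality and incompressibility}
We are concerned with additive errors. Given $x_1,\ldots,x_n\in L_p(\mu)$, we look for $y_1,\ldots,y_n\in\ell_p^d$ such that
\begin{equation}\label{eq:add}
\forall\ i,j\in\{1,\ldots,n\},\qquad \big|\,\|y_i-y_j\|_p^p-\|x_i-x_j\|_p^p\,\big|\le\e.
\end{equation}
Eskenazis \cite{Esk21} calls the family $\{x_i\}_{i=1}^n$ \emph{$K$-incompressible} if $\|\max_i|x_i|\|_p\le K$, and he proves the following theorem.

\begin{theorem}[{\cite[Theorem~2]{Esk21}}]\label{thm:esk}
If $p\in[1,\infty)$, $\e\in(0,1)$ and $\{x_i\}_{i=1}^n$ is $K$-incompressible, then \eqref{eq:add} can be achieved with $d\le 32e^2(2K)^{2p}\e^{-2}\log n$.
\end{theorem}

By rescaling, it suffices to study subsets of the unit ball. For $K\in[1,\infty]$, let $\dd_p(n,\e,K)$ be the least $d$ for which \eqref{eq:add} can be achieved for every $\mu$ and all $K$-incompressible $x_1,\ldots,x_n\in\B_{L_p(\mu)}$. The value $K=\infty$ imposes no restriction. For a general subset of the ball $K^p$ can be as large as $n$, and then Theorem \ref{thm:esk} is weaker than Ball's isometric bound $d\le\binom n2$ \cite{Bal90}. Our main result shows that $K$ only matters up to a threshold which is independent of $n$. Put
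\begin{equation}
\Lambda_1(\e)\eqdef\frac1\e,\qquad \Lambda_2(\e)\eqdef1,\qquad \Lambda_p(\e)\eqdef e^{1/\sqrt\e}\quad\text{for } p\notin\{1,2\}.
\end{equation}

\begin{theorem}[Optimal $\e$-isometric dimension reduction]\label{thm:main}
Fix $p\in[1,\infty)$ and $\tau\in(0,1)$. There are constants $c,C\in(0,\infty)$, depending only on $p$ and $\tau$, such that for all $n\ge2$, $\e\in(0,\frac12]$ and $K\in[1,\infty]$,
\begin{equation}\label{eq:main}
c\min\Big\{\frac{K^p}{\e^2},\frac{\Lambda_p(C\e)}{\e^2},n^{1-\tau}\Big\}\log n\ \le\ \dd_p(n,\e,K)\ \le\ C\min\Big\{\frac{K^p}{\e^2},\frac{\Lambda_p(c\e)}{\e^2}\Big\}\log n.
\end{equation}
In particular, \eqref{eq:add} can be achieved with $d\le e^{O(1/\sqrt\e)}\log n$ for arbitrary $x_1,\ldots,x_n\in\B_{L_p(\mu)}$.
\end{theorem}

Some cutoff like $n^{1-\tau}$ is unavoidable because of Ball's bound. Below this cutoff, the two sides of \eqref{eq:main} agree up to a constant factor if $p\in\{1,2\}$, and for the other values of $p$ whenever $K^p\le\Lambda_p(C\e)$. In the remaining case both sides are $e^{\Theta(1/\sqrt\e)}\log n$, and we do not determine the constant in the exponent.

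For $p>2$, the best earlier bound on $\dd_p(n,\e,\infty)$ that we know of is \eqref{eq:subpoly}. In this range the logarithmic dimension of Theorem \ref{thm:main} separates additive from multiplicative errors, in view of \cite{NR26}. For $1\le p\le2$, a bound $O_\e(\log n)$ follows from known embeddings that preserve a bounded range of distances. These are due to Kushilevitz, Ostrovsky and Rabani \cite{KOR00,OR02} for $p=1$, and our upper bound for $p=1$ is in essence theirs. For $1<p<2$ they are due to Bartal and Gottlieb \cite{BG16}, who use $p$-stable variables and whose estimates involve the quantity $\exp(\e^{-1-p/2})$. The lower bound for $p=2$ is that of \cite{LN17,AK17}, realized here by a $1$-incompressible set. The lower bounds for $p\ne2$ appear to be new. For $p=1$, Lee and Moharrami \cite{LM13} showed that the $n$-point star requires $d\gtrsim\log n/(\e^2\log(1/\e))$.

\subsection{Method of proof}
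The upper bound holds because the whole unit ball is almost isometric to an incompressible set.

\begin{theorem}[Uniformly bounded copies of the ball]\label{thm:flat}
Fix $p\in[1,\infty)$, $\e\in(0,\frac12]$ and a measure $\mu$. There are random variables $\{Z_x\}_{x\in\B_{L_p(\mu)}}$ on a common probability space such that
\begin{equation}
\forall\ x,y\in\B_{L_p(\mu)},\qquad(1-\e)\|x-y\|_p^p\le\E|Z_x-Z_y|^p\le(1+\e)\|x-y\|_p^p
\end{equation}
and $|Z_x|^p\le L$, where $L=O(1/\e)$ if $p=1$ and $L=e^{O(1/\sqrt\e)}$ if $p>1$.
\end{theorem}

To prove this, we spread each value of $x$ over all magnitudes using the measure $t^{-p-1}\diff t$, keep only a window of magnitudes, and sum the result over a sparse Poisson process. The same measure, together with a ramp of truncations and Poisson sampling, is used in \cite{Ope26}. There the truncation acts on normalized differences of points and is followed by a projection whose cost grows with $n$. Here it acts on the points themselves, so $n$ plays no role. A second order estimate then shows that a window of logarithmic width $O(1/\sqrt\e)$ is enough. Sampling the variables $Z_x$, as in Maurey's empirical method \cite{Pis81,Esk21}, gives the following statement.

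\begin{corollary}\label{cor:mixed}
Let $p\in[1,\infty)$, $\e\in(0,\frac12]$, $\delta\in(0,1]$, $n\geq2$ and $x_1,\ldots,x_n\in\B_{L_p(\mu)}$. There exist $d\le e^{O(1/\sqrt\e)}\delta^{-p}\log n$ and $y_1,\ldots,y_n\in\ell_p^d$ such that
\begin{equation}
\forall\ i,j\in\{1,\ldots,n\},\qquad\big|\,\|y_i-y_j\|_p^p-\|x_i-x_j\|_p^p\,\big|\le\e\max\{\|x_i-x_j\|_p,\delta\}^p.
\end{equation}
\end{corollary}

Thus sets of bounded aspect ratio in any $L_p$ embed with distortion $1+\e$ in dimension $O_\e(\log n)$. Unlike the embedding of \cite{Esk21}, ours is oblivious: it is a random map on the whole ball whose law does not depend on the given points. It is nonlinear, as it must be for $p\neq2$ by \cite[Theorem~6]{Esk21}.

For the lower bound we place $M$ copies of one configuration on disjoint supports. Lamperti \cite{Lam58} used the equality case of Clarkson's inequality to show that linear isometries of $L_p$, $p\ne2$, preserve disjointness. We prove a stable nonlinear version of this fact on five points, with error $O(\sqrt\e)$ when $p>1$. Iterating it along a binary tree of depth about $1/\sqrt\e$, we find a copy whose image has almost all of its mass on $O(d/M)$ coordinates. A counting argument, modelled on \cite{LN17,AK17}, shows that such a copy needs about $\e^{-2}\log n$ coordinates. The mass outside these coordinates is only a small constant, much larger than $\e$, so the counting has to tolerate perturbations of small factorization norm.

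\subsection{$\e$-isometric dimension reduction into subspaces}
For $r\in(0,\infty)$, let $k_n^r(\ell_p,\e)$ be the least $d$ such that any $n$ points of $\B_{\ell_p}$ can be mapped into some $d$-dimensional subspace of $\ell_p$ while changing the $r$-th powers of their distances by at most $\e$. Eskenazis \cite[Question~5]{Esk21} asked for which $p\neq2$ one has $k_n^r(\ell_p,\e)=n^{o(1)}$. A positive answer for finite $p$ can now be read off the works cited above. The next theorem gives the order of growth.

\begin{theorem}[Arbitrary subspaces as targets]\label{thm:sub}
Fix $p\in[1,\infty)$ and $r\in(0,\infty)$, with $r\ge1$ if $p=1$. There are $c,C\in(0,\infty)$, depending only on $p$ and $r$, such that for every $\e\in(0,c)$ and all $n\ge n_0(p,r,\e)$,
\begin{equation}
c\,\Lambda_p(C\e)\,\frac{\log n}{\e^2}\le k_n^r(\ell_p,\e)\le C\,\Lambda_p(c\e)\,\frac{\log n}{\e^2}.
\end{equation}
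\end{theorem}

\section{Proof of the upper bound in Theorem \ref{thm:main}}

\subsection{A window of magnitudes}
Let $p>1$ and put $\psi(s)=\psi_0\max\{1-s^2,0\}^2$, where $\psi_0>0$ is chosen so that $\int_\R\psi^p=1$. Note that $\psi'$ is Lipschitz and $|\psi'|\lesssim\sqrt\psi$. For $T\ge1$ define an odd function $\phi:\R\to\R$ by $\phi(0)=0$ and
\begin{equation}
\forall\ u\neq0,\qquad\phi(u)\eqdef T^{-1/p}\,u\,\psi\Big(\frac{\log|u|}{T}\Big).
\end{equation}

\begin{lemma}\label{lem:scalar}
Uniformly in $a,b\in\R$ and $T\geq1$,
\begin{equation}\label{eq:scalar}
\int_0^\infty|\phi(ta)-\phi(tb)|^p\,\frac{\diff t}{t^{p+1}}=\big(1+O(T^{-2})\big)|a-b|^p.
\end{equation}
\end{lemma}

\begin{proof}
The integral is symmetric, even and $p$-homogeneous in $(a,b)$, and it vanishes if $a=b$. So we may assume that $a=1$ and $b\in[-1,1)$. Substitute $t=e^{Ts}$. If $b=0$, the integral equals $\int\psi^p=1$. Otherwise it equals
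\begin{equation}
\int_\R|\psi(s)-b\psi(s+\theta)|^p\diff s=(1-b)^p\int_\R|\psi+\chi|^p,
\end{equation}
where $\theta=T^{-1}\log|b|$, $\beta=b/(1-b)$ and $\chi(s)=\beta(\psi(s)-\psi(s+\theta))$. The functions $\beta\log|b|$ and $\beta\log^2|b|$ are bounded on $[-1,1)\setminus\{0\}$, so $|\beta\theta|\lesssim T^{-1}$ and $|\beta|\theta^2\lesssim T^{-2}$. Hence $\chi=-\beta\theta\psi'+O(T^{-2})$ uniformly on $\R$. Since $\int\psi^{p-1}\psi'=0$, we get
\begin{equation}\label{eq:chi}
\Big|\int_\R\psi^{p-1}\chi\Big|\lesssim\frac1{T^2}\qquad\text{and}\qquad|\chi|\lesssim\frac{\sqrt\psi}{T}+\frac1{T^2}.
\end{equation}
Consider the remainder $|\psi+\chi|^p-\psi^p-p\psi^{p-1}\chi$. It vanishes outside $\{\chi\neq0\}$, a set of measure at most $4$. On this set it is $O(\psi^{p-2}\chi^2)$ where $|\chi|\le\psi/2$ and $O(|\chi|^p)$ elsewhere. As $\psi$ and $\chi$ are bounded, it is $O(\chi^2/(\psi+|\chi|))$ in both cases. By \eqref{eq:chi}, we have $\chi^2/\psi\lesssim T^{-2}$ where $\psi\ge T^{-2}$, and $|\chi|\lesssim T^{-2}$ elsewhere. So the remainder is $O(T^{-2})$, and $\int|\psi+\chi|^p=1+O(T^{-2})$.
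\end{proof}

\subsection{Poisson sums and proof of Theorem \ref{thm:flat}}
Lemma \ref{lem:scalar} lets us replace the points of the ball by bounded functions whose supports have bounded measure. A sparse Poisson process rarely meets such a support twice.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $\Omega$ be the space on which $\mu$ is defined. We first construct a measure $\nu$ on $\Omega\times(0,\infty)$ and functions $z_x\in L_p(\nu)$ such that for all $x,y\in\B_{L_p(\mu)}$,
\begin{equation}\label{eq:z}
|z_x|\le B,\qquad\nu\{z_x\ne0\}\le V,\qquad\big|\,\|z_x-z_y\|_p^p-\|x-y\|_p^p\,\big|\le\frac\e3\|x-y\|_p^p.
\end{equation}
If $p=1$, take $\nu=\mu\otimes\diff t$ and $z_x(\omega,t)=\mathrm{sign}(x(\omega))\1_{\{t<|x(\omega)|\}}$. This is an isometry and \eqref{eq:z} holds with $B=V=1$. If $p>1$, take $\nu=\mu\otimes t^{-p-1}\diff t$ and $z_x(\omega,t)=\phi(tx(\omega))$, where $T$ is a large constant multiple of $1/\sqrt\e$. The last condition in \eqref{eq:z} follows by integrating \eqref{eq:scalar}. We can take $B=\psi_0e^T$ and $V=e^{pT}$, because
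\begin{equation}
\nu\{z_x\ne0\}\le\nu\big\{(\omega,t):\ t|x(\omega)|>e^{-T}\big\}=\frac{e^{pT}}{p}\|x\|_p^p.
\end{equation}

Let $\eta>0$ and $\lambda=\eta/V$, and let $\Pi$ be a Poisson process with intensity $\lambda\nu$, its points counted with multiplicity. Denote by $[u]_B$ the point of $[-B,B]$ nearest to $u$, and set
\begin{equation}
Z_x\eqdef\lambda^{-1/p}\Big[\sum_{\pi\in\Pi}z_x(\pi)\Big]_B.
\end{equation}
The sum almost surely has finitely many nonzero terms, and $|Z_x|^p\le B^pV/\eta$.

Fix $x\ne y$ and let $U=\{z_x\ne0\}\cup\{z_y\ne0\}$. The number $Q$ of points of $\Pi$ in $U$ is Poisson with mean $\rho=\lambda\nu(U)\in(0,2\eta]$. Given $Q$, these points are independent with law $\nu|_U/\nu(U)$. On the event $\{Q=1\}$ the truncation is inactive, so
\begin{equation}
\E|Z_x-Z_y|^p\ge\frac{\rho e^{-\rho}}{\lambda\nu(U)}\|z_x-z_y\|_p^p\ge e^{-2\eta}\|z_x-z_y\|_p^p.
\end{equation}
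For the reverse bound we use that the truncation is $1$-Lipschitz and apply Minkowski's inequality given $Q$. This yields $\E|Z_x-Z_y|^p\le\rho^{-1}\E[Q^p]\,\|z_x-z_y\|_p^p$, and
\begin{equation}
\rho^{-1}\E[Q^p]=\E\big[(1+Q)^{p-1}\big]\le\E\big[2^{(p-1)Q}\big]=e^{(2^{p-1}-1)\rho}\le e^{2^p\eta}.
\end{equation}
Taking $\eta$ to be a small constant multiple of $\e$ completes the proof.
\end{proof}

\subsection{Sampling}
The last step is that of \cite{Esk21}. Taking the variance into account improves the factor $K^{2p}$ to $K^p$ for subsets of the unit ball.

\begin{proposition}\label{prop:sample}
Let $n\geq2$, $L\geq1$ and $\e,\delta\in(0,1]$. Let $Z_1,\ldots,Z_n$ be random variables with $|Z_i|^p\le L$, and put $m_{ij}=\E|Z_i-Z_j|^p$. There exist $d\lesssim L\e^{-2}\delta^{-p}\log n$ and $y_1,\ldots,y_n\in\ell_p^d$ such that $|\,\|y_i-y_j\|_p^p-m_{ij}|\le\e\max\{m_{ij},\delta^p\}$ for all $i,j$.
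\end{proposition}

\begin{proof}
Take $d$ independent copies of $(Z_1,\ldots,Z_n)$ and let $y_i=d^{-1/p}(Z_i^{(1)},\ldots,Z_i^{(d)})$. Then $\|y_i-y_j\|_p^p$ is an average of $d$ independent variables with values in $[0,2^pL]$, mean $m_{ij}$ and variance at most $2^pLm_{ij}$. By Bernstein's inequality, it deviates from $m_{ij}$ by more than $t=\e\max\{m_{ij},\delta^p\}$ with probability at most
\begin{equation}
2\exp\Big(-\frac{dt^2}{2^{p+1}L(m_{ij}+t/3)}\Big)\le2\exp\Big(-\frac{d\e^2\delta^p}{2^{p+2}L}\Big).
\end{equation}
A union bound over the pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed} and of the upper bound in Theorem \ref{thm:main}]
The corollary follows by applying Theorem \ref{thm:flat} and then Proposition \ref{prop:sample}, both with $\e/3$ in place of $\e$. Distances in the ball are at most $2$, so the same argument with $\delta=1$ and with $2^{-p}\e$ in place of $\e$ gives $\dd_p(n,\e,\infty)\lesssim\Lambda_p(c\e)\e^{-2}\log n$ for $p\ne2$. For $p=2$ this bound follows from \cite{JL84}.

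Finally, suppose that $u=\max_i|x_i|$ satisfies $0<\|u\|_p\le K$. As in \cite{Esk21}, consider $Z_i=\|u\|_p\,x_i/u$ under the probability measure $u^p\diff\mu/\|u\|_p^p$. Then $|Z_i|^p\le K^p$ and $m_{ij}=\|x_i-x_j\|_p^p$, so Proposition \ref{prop:sample} gives $\dd_p(n,\e,K)\lesssim K^p\e^{-2}\log n$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

In this section $\e\in(0,\frac12]$, and constants may depend on $p$ and $\tau$. We will only need large distances. If $0\in\ms S\subseteq\B_{L_p(\mu)}$, we call a map $f:\ms S\to\ell_p$ \emph{$\e$-faithful} if $f(0)=0$ and
\begin{equation}
\forall\ x,y\in\ms S,\qquad\|x-y\|_p\ge\tfrac1{16}\ \Longrightarrow\ \big|\,\|f(x)-f(y)\|_p^p-\|x-y\|_p^p\,\big|\le\e.
\end{equation}

\subsection{Five-point rigidity}
The first lemma describes the image of a rectangle with disjointly supported sides, together with its center.

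\begin{lemma}\label{lem:square}
Let $p\ne2$. Let $x,y\in L_p(\mu)$ have disjoint supports, with $\|x\|_p,\|y\|_p\ge\frac18$ and $\|x+y\|_p\le1$. Suppose that $f$ is $\e$-faithful on $\{0,x,y,x+y,\frac{x+y}2\}$, and write $a=f(x)$, $b=f(y)$, $g=f(x+y)$ and $m=f(\frac{x+y}2)$. Then
\begin{equation}\label{eq:envelope}
\sum_{j:\,|a_j|>2|g_j|}|a_j|^p\lesssim\e.
\end{equation}
If moreover $p>1$, then
\begin{equation}\label{eq:split}
\sum_j\big|\max\{|a_j|,|b_j|\}^p-|g_j|^p\big|+\sum_j\big||2m_j|^p-|g_j|^p\big|\lesssim\sqrt\e.
\end{equation}
\end{lemma}

\begin{proof}
All distances among the five points are at least $\frac1{16}$. If $p=1$, the nonnegative numbers $|a_j|+|g_j-a_j|-|g_j|$ have sum at most $3\e$, and the $j$-th one is at least $|a_j|$ when $|a_j|>2|g_j|$. This proves \eqref{eq:envelope}.

Let $p>1$. We fix a coordinate $j$, omit it from the notation, and consider
\begin{align*}
\Diag&=|a-b|^p+|g|^p,\\
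\Side&=|a|^p+|b|^p+|g-a|^p+|g-b|^p,\\
\Spoke&=2^{p-1}\big(|m|^p+|g-m|^p+|a-m|^p+|b-m|^p\big).
\end{align*}
When summed over $j$, each of the three equals $2\|x\|_p^p+2\|y\|_p^p+O(\e)$. Put
\begin{equation*}
\alpha=\frac{a-b}2,\qquad\beta=\frac g2,\qquad\xi=\frac{a+b}2-m,\qquad\zeta=\frac g2-m,
\end{equation*}
\begin{equation*}
s=|\alpha|+|\beta|,\qquad t=\big||\alpha|-|\beta|\big|,\qquad\rho=\max\{|\xi|,|\zeta|\},\qquad R=s+\rho.
\end{equation*}
Below, an expression $u^2v^{p-2}$ with $|u|\le v$ is read as $0$ when $v=0$.

\smallskip
\noindent\emph{Claim.} There is a linear combination $\mathsf D$ of $\Side-\Diag$ and $\Spoke-\Diag$, with coefficients depending only on $p$, such that $\mathsf D\ge(t+\rho)^2R^{p-2}$.
\smallskip

To prove the claim, let $E(u,v)=|u+v|^p+|u-v|^p-2|u|^p$. Homogeneity, strict convexity and Taylor's formula give $E(u,v)\asymp v^2(|u|+|v|)^{p-2}$. With $w=\xi-\zeta$, the numbers $a,g-b$ are $\beta+\alpha\pm w$, and the numbers $b,g-a$ are $\beta-\alpha\pm w$. Also $\{|\alpha+\beta|,|\alpha-\beta|\}=\{s,t\}$ and $\{2|\alpha|,2|\beta|\}=\{s+t,s-t\}$. Therefore
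\begin{align}
\Spoke-\Diag&=2^{p-1}\big(E(\alpha,\xi)+E(\beta,\zeta)\big)\asymp W,\label{eq:spoke}\\
\Side-\Diag&=E(s,w)+E(t,w)+Q,\label{eq:side}
\end{align}
where
\begin{equation*}
W=\xi^2(|\alpha|+|\xi|)^{p-2}+\zeta^2(|\beta|+|\zeta|)^{p-2},\qquad Q=2s^p+2t^p-(s+t)^p-(s-t)^p.
\end{equation*}
If $0<t\le s$ and $p<2$, then $\frac12((s+t)^p+(s-t)^p)\le(s^2+t^2)^{p/2}<s^p+t^p$. Both inequalities are reversed if $p>2$. So $Q$ has the sign of $2-p$. As $t/s\to0$, the ratio $|Q|/(t^2s^{p-2})$ tends to $\infty$ if $p<2$ and to $p(p-1)$ if $p>2$. By compactness, $|Q|\gtrsim t^2s^{p-2}$.

If $p<2$, then $W\ge\rho^2R^{p-2}$ and $\Side-\Diag\ge Q\gtrsim t^2R^{p-2}$. The claim follows by adding \eqref{eq:spoke} and \eqref{eq:side}.

If $p>2$, write $v=\min\{|\alpha|,|\beta|\}$. Then $W\ge\rho^2(v+\rho)^{p-2}\ge\rho^p$ and $R=2v+t+\rho$, so $\rho^2R^{p-2}\lesssim W+\rho^2t^{p-2}$. By Young's inequality and $t\le s$, for every $\delta>0$ there is $C_\delta$ with
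\begin{equation}\label{eq:young}
\rho^2R^{p-2}\le\delta\,t^2s^{p-2}+C_\delta W.
\end{equation}
We have $E(s,w)+E(t,w)\lesssim\rho^2R^{p-2}$. So \eqref{eq:side} and \eqref{eq:young}, with $\delta$ small, give $\Diag-\Side\ge c\,t^2s^{p-2}-CW$ for some constants $c,C>0$. Adding a large multiple of \eqref{eq:spoke}, we obtain a combination which is $\gtrsim t^2s^{p-2}+W$. This dominates $\rho^2R^{p-2}$ by \eqref{eq:young}. It also dominates $t^2R^{p-2}\lesssim t^2s^{p-2}+\rho^p$. The claim is proved.

\smallskip
It follows that $\mathsf D_j\geq0$ and $\sum_j\mathsf D_j\lesssim\e$. Clearly also $\sum_jR_j^p\lesssim1$. Let $q$ be either $\max\{|a|,|b|\}=|\alpha|+|\beta+w|$ or $|2m|=2|\beta-\zeta|$. Since $|g|=2|\beta|$, we have $|q-|g||\le t+2\rho$ and $q,|g|\le2R$. Hence
\begin{equation*}
\big|q^p-|g|^p\big|\lesssim(t+\rho)R^{p-1}\le R^{p/2}\sqrt{\mathsf D},
\end{equation*}
and \eqref{eq:split} follows from the Cauchy--Schwarz inequality. Finally, if $|a|>2|g|$, then $|g|<|a|-|g|\le t+2\rho$, and so $R\le|g|+t+\rho\le3(t+\rho)$. Thus $|a|^p\le(2R)^p\lesssim\mathsf D$, which gives \eqref{eq:envelope}.
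\end{proof}

\subsection{The configuration}
Let $M=2^h$ with $h\ge0$, let $k\ge5$ be odd, and let $N\ge k$. Given $k$-element subsets $S_1,\ldots,S_N$ of $\{1,\ldots,N\}$, consider the events
\begin{equation}
A_i=\{\omega:\ \omega_i=1\}\qquad\text{and}\qquad B_l=\Big\{\omega:\ \sum_{i\in S_l}\omega_i>0\Big\},\qquad i,l\in\{1,\ldots,N\},
\end{equation}
in $\{-1,1\}^N$ with the uniform measure. Each has probability $\frac12$, and by symmetry
\begin{equation}\label{eq:H}
H_{il}\eqdef\PP(A_i\triangle B_l)=\frac12-\frac{b_k}2\1_{\{i\in S_l\}},\qquad\text{where}\quad b_k=\frac{\E|\omega_1+\cdots+\omega_k|}k\in\Big[\frac1{\sqrt{3k}},\frac1{\sqrt k}\Big].
\end{equation}
The bounds on $b_k$ follow from H\"older's inequality and the second and fourth moments. In particular $H_{il}\ge\frac14$.

We work in $L_p$ of the probability space $[0,1)\times\{-1,1\}^N$. For a dyadic interval $I\subseteq[0,1)$, let $\lambda_I$ be the largest integer power of $2$ with $\lambda_I^p|I|\le\frac12$, and set
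\begin{equation}
u_I\eqdef\lambda_I\1_I,\qquad\sigma_I\eqdef\|u_I\|_p^p\in\big(2^{-p-1},\tfrac12\big].
\end{equation}
We call the $M$ intervals of length $1/M$ \emph{leaves}, and we write $\sigma$ for their common value of $\sigma_I$. If $I$ has halves $I'$ and $I''$, put $v_I=u_{I'}+u_{I''}$. Since $\lambda_{I'}=\lambda_{I''}\in\{\lambda_I,2\lambda_I\}$, we have $u_I\in\{v_I,v_I/2\}$. The set $\ms S$ consists of
\begin{itemize}
\item the origin, and the points $v_I$ and $v_I/2$ for all dyadic $I$ with $|I|>1/M$;
\item the points $u_I$, $u_I/2$, $u_I\1_A$ and $u_I\1_{A^c}$ for all leaves $I$ and all $A\in\{A_1,\ldots,A_N,B_1,\ldots,B_N\}$.
\end{itemize}
It lies in the unit ball and has at most $8MN$ points. They are bounded by $M^{1/p}$, so $\ms S$ is $M^{1/p}$-incompressible.

Let $f:\ms S\to\ell_p$ be $\e$-faithful. Once a leaf $I$ is chosen, we will write
\begin{equation}\label{eq:yz}
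g=f(u_I),\qquad y^i=f(u_I\1_{A_i}),\qquad z^l=f(u_I\1_{B_l}).
\end{equation}
These vectors belong to $\B_{\ell_p}$. Since $\sigma H_{il}\ge2^{-p-3}\geq16^{-p}$,
\begin{equation}\label{eq:cross}
\forall\ i,l\in\{1,\ldots,N\},\qquad\big|\,\|y^i-z^l\|_p^p-\sigma H_{il}\big|\le\e.
\end{equation}
If $p\ne2$, Lemma \ref{lem:square} applies to the pairs $(u_I\1_A,u_I\1_{A^c})$, so \eqref{eq:envelope} holds for each $a\in\{y^i,z^l\}$.

The next proposition distributes the coordinates among the leaves.

\begin{proposition}\label{prop:local}
Let $p\ne2$ and $\eta\in(0,1)$. There is $C_\eta=C(p,\eta)$ with the following property. If $\e\le1/C_\eta$, $M\le\Lambda_p(C_\eta\e)$ and $f:\ms S\to\ell_p$ is $\e$-faithful, then there are sets $J_I\subseteq\N$, indexed by the leaves, such that each coordinate lies in at most two of them and
\begin{equation}\label{eq:leak}
\frac1M\sum_{I\ \mathrm{leaf}}\ \sum_{j\notin J_I}|f(u_I)_j|^p\le\eta.
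\end{equation}
\end{proposition}

\begin{proof}
Write $g^I=f(u_I)$. First let $p=1$. For distinct leaves $I$ and $\tilde I$,
\begin{equation}
2\sum_{j:\,g^I_jg^{\tilde I}_j>0}\min\big\{|g^I_j|,|g^{\tilde I}_j|\big\}=\|g^I\|_1+\|g^{\tilde I}\|_1-\|g^I-g^{\tilde I}\|_1\le3\e.
\end{equation}
Assign each coordinate $j$ to one leaf that maximizes $g^I_j$ and to one leaf that minimizes it. Let $J_I$ be the set of coordinates assigned to $I$. If $j\notin J_I$ and $g_j^I\ne0$, then for some other leaf $\tilde I$ the number $g^{\tilde I}_j$ has the same sign and at least the same modulus. Hence $\sum_{j\notin J_I}|g_j^I|\le\frac32M\e\le\frac3{2C_\eta}$, which suffices.

Now let $p>1$. For dyadic $I$ with $|I|\geq1/M$, consider the measure $P_I(j)=|g^I_j|^p/\sigma_I$ on $\N$, whose total mass is $1+O(\e)$. If $I$ is not a leaf, then $P_I(j)$ equals $|f(v_I)_j|^p/(2\sigma_{I'})$ or $|2f(v_I/2)_j|^p/(2\sigma_{I'})$, according to whether $u_I=v_I$ or $u_I=v_I/2$. In both cases, \eqref{eq:split} for the pair $(u_{I'},u_{I''})$ gives
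\begin{equation}\label{eq:step}
\sum_j\Big|P_I(j)-\frac12\max\{P_{I'}(j),P_{I''}(j)\}\Big|\lesssim\sqrt\e.
\end{equation}
Set $J_{[0,1)}=\N$, and recursively $J_{I'}=\{j\in J_I:\ P_{I'}(j)\ge P_{I''}(j)\}$ and $J_{I''}=J_I\setminus J_{I'}$. By \eqref{eq:step},
\begin{equation}
\frac{P_{I'}(J_{I'})+P_{I''}(J_{I''})}2=\frac12\sum_{j\in J_I}\max\{P_{I'}(j),P_{I''}(j)\}\ge P_I(J_I)-O(\sqrt\e).
\end{equation}
After $h$ steps, the sets of the leaves partition $\N$, and the average of $P_I(J_I)$ over the leaves is at least $1-O(\e+h\sqrt\e)$. So the left side of \eqref{eq:leak} is $O(\e+h\sqrt\e)$. Since $h\log2\le(C_\eta\e)^{-1/2}$, this is at most $\eta$ when $C_\eta$ is large.
\end{proof}

\subsection{Counting distance matrices}
For an $N\times N$ matrix $Y$, write $\|Y\|_\infty=\max_{i,l}|Y_{il}|$. Let $\gamma_2(Y)$ be the minimum of $\max_i\|u_i\|\cdot\max_l\|v_l\|$ over all representations $Y_{il}=\langle u_i,v_l\rangle$ in a Hilbert space. This is the usual factorization norm. By expanding the squares, we see that for vectors in the unit ball of a Hilbert space,
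\begin{equation}\label{eq:hilbert}
\max_i\|u_i-\tilde u_i\|,\ \max_l\|v_l-\tilde v_l\|\le\rho\quad\Longrightarrow\quad\gamma_2\Big(\big(\|u_i-v_l\|^2-\|\tilde u_i-\tilde v_l\|^2\big)_{i,l}\Big)\le8\rho.
\end{equation}

\begin{lemma}\label{lem:count}
There is $\theta=\theta(\tau)\in(0,1)$ with the following property. Let $k\le N^{1-\tau}$, and let $\ms A$ be a family of at most $N^{\theta kN}$ real $N\times N$ matrices. Then $S_1,\ldots,S_N$ can be chosen so that the matrix $H$ of \eqref{eq:H} has no decomposition
\begin{equation}\label{eq:decomp}
H=X+Y+Z,\qquad X\in\ms A,\qquad\gamma_2(Y)\le\theta,\qquad\|Z\|_\infty\le\frac1{20\sqrt k}.
\end{equation}
\end{lemma}

\begin{proof}
It is known \cite{KOR00,AK17} that for every $\delta>0$, the set $\{\gamma_2\le1\}$ can be covered by at most $N^{C_0N/\delta^2}$ balls of radius $\delta$ in the norm $\|\cdot\|_\infty$, where $C_0$ is universal. We recall a proof by random hyperplanes, as in \cite{Cha02}. One ball suffices if $\delta\ge1$. Otherwise write $Y_{il}=\langle u_i,v_l\rangle$. After adding orthogonal components, we may assume that all these vectors have norm one. A random hyperplane through the origin separates $u_i$ from $v_l$ with probability $\arccos(Y_{il})/\pi$. By Hoeffding's inequality, there are $m\lesssim\delta^{-2}\log N$ hyperplanes for which all $N^2$ empirical frequencies are within $\delta/\pi$ of these probabilities. The resulting $2Nm$ signs determine $Y$ up to an error $\delta$.

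Take $\delta=1/(20\theta\sqrt k)$. It follows that the matrices of the form \eqref{eq:decomp} are covered by at most $N^{(\theta+400C_0\theta^2)kN}$ balls of radius $1/(10\sqrt k)$. By \eqref{eq:H}, different sequences $(S_1,\ldots,S_N)$ give matrices at distance $b_k/2>1/(5\sqrt k)$, so each ball contains at most one of them. The number of sequences is $\binom Nk^N\ge(N/k)^{kN}\ge N^{\tau kN}$. It remains to choose $\theta$ with $\theta+400C_0\theta^2<\tau$.
\end{proof}

\subsection{Conclusion of the proof}
We now apply Lemma \ref{lem:count} to a leaf that receives few coordinates.

\begin{proposition}\label{prop:lower}
There are constants $\kappa\in(0,\frac1{16}]$ and $C_*\geq1$ with the following property. If $5\le k\le\min\{\kappa\e^{-2},N^{1-\tau}\}$ and $M\le\Lambda_p(C_*\e)$, then $S_1,\ldots,S_N$ can be chosen so that every $\e$-faithful map $f:\ms S\to\ell_p^d$ has $d\gtrsim Mk\log N$.
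\end{proposition}

\begin{proof}
Let $\theta$ be given by Lemma \ref{lem:count}, and put $s=\lfloor c_1k\log N\rfloor$ for a small constant $c_1\in(0,1)$. The constant $\kappa$ is chosen last. Since $\e\le\sqrt{\kappa/k}$, we can use it to ensure that $\e\le1/C_*$ and that each entrywise error $O(\e)$ below is at most $1/(20\sqrt k)$.

If $p=2$, then $M=1$. Fix a $\rho$-net of $\B_{\ell_2^s}$ with at most $(3/\rho)^s$ points, where $\rho=\sigma\theta/8$. Let $\ms A$ consist of the matrices $(\sigma^{-1}\|\tilde y^i-\tilde z^l\|_2^2)_{i,l}$ with all $\tilde y^i,\tilde z^l$ in the net. Then $|\ms A|\le(3/\rho)^{2Ns}\le N^{\theta kN}$ if $c_1$ is small. Choose $S_1,\ldots,S_N$ by Lemma \ref{lem:count}. If $d\le s$, then \eqref{eq:cross} and \eqref{eq:hilbert} give a decomposition \eqref{eq:decomp}. Hence $d>s$, as required.

Now let $p\ne2$. For $\xi,\zeta\in[-1,1]^N$, consider the matrix $\Delta(\xi,\zeta)=(|\xi_i-\zeta_l|^p)_{i,l}$. The $4$-periodic extension of $|t|^p$ from $[-2,2]$ is even and Lipschitz, so
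\begin{equation}
\forall\ t\in[-2,2],\qquad|t|^p=\sum_{m\ge0}\alpha_m\cos\frac{\pi mt}2,\qquad\text{where}\quad\sum_{m\geq0}|\alpha_m|<\infty.
\end{equation}
Since $\cos(u-v)$ is the inner product of the unit vectors $(\cos u,\sin u)$ and $(\cos v,\sin v)$, we get $\gamma_2(\Delta(\xi,\zeta))\lesssim1$. For the same reason, changing each coordinate of $\xi$ and $\zeta$ by at most $1/L$ changes $\Delta(\xi,\zeta)$ in the norm $\gamma_2$ by at most
\begin{equation}
\delta_L\eqdef\sum_{m\ge0}|\alpha_m|\min\Big\{2,\frac{\pi m}L\Big\},
\end{equation}
and $\delta_L\to0$ as $L\to\infty$. Fix $L\in\N$ and $\eta>0$ such that $\eta+\delta_L+1/L$ is a sufficiently small constant multiple of $\theta$. Let $C_*=\max\{1,C_\eta\}$, with $C_\eta$ from Proposition \ref{prop:local}.

Let $\ms A$ consist of the matrices $\sigma^{-1}\sum_{j=1}^sw_j\Delta(\xi^j,\zeta^j)$, where each $w_j\in[0,2^p]$ is a multiple of $1/(Ls)$ and the coordinates of $\xi^j,\zeta^j\in[-1,1]^N$ are multiples of $1/L$. If $s=0$, this means $\ms A=\{0\}$. Since $s\le N^2$, for small enough $c_1$ we have
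\begin{equation}
|\ms A|\le\big((2^pLs+1)(2L+1)^{2N}\big)^s\le N^{\theta kN}.
\end{equation}
Choose $S_1,\ldots,S_N$ by Lemma \ref{lem:count}, and suppose that $f:\ms S\to\ell_p^d$ is $\e$-faithful with $6d\le c_1Mk\log N$. Take the sets $J_I$ of Proposition \ref{prop:local} and intersect them with $\{1,\ldots,d\}$. Their average size is at most $2d/M$. By Markov's inequality there is a leaf $I$ such that, in the notation \eqref{eq:yz},
\begin{equation}\label{eq:goodleaf}
|J_I|\le s\qquad\text{and}\qquad\sum_{j\notin J_I}|g_j|^p\le3\eta.
\end{equation}

Replace each $y^i_j$ and $z^l_j$ by the nearest point of the interval $[-2|g_j|,2|g_j|]$. Write the results as $2|g_j|\xi_i^j$ and $2|g_j|\zeta_l^j$, with $\xi^j,\zeta^j\in[-1,1]^N$. This changes $|y^i_j-z^l_j|^p$ only if $\max\{|y^i_j|,|z^l_j|\}>2|g_j|$, and then by at most $2^p\max\{|y^i_j|,|z^l_j|\}^p$. So \eqref{eq:envelope} and \eqref{eq:cross} give
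\begin{equation}
\Big\|H-\frac1\sigma\sum_{j=1}^dw_j\Delta(\xi^j,\zeta^j)\Big\|_\infty\lesssim\e,\qquad\text{where}\quad w_j=|2g_j|^p\quad\text{and}\quad\sum_jw_j\le2^p.
\end{equation}
By \eqref{eq:goodleaf}, the terms with $j\notin J_I$ add up to a matrix of $\gamma_2$-norm $O(\eta)$. In the remaining terms, of which there are at most $s$, round the coordinates of $\xi^j,\zeta^j$ to multiples of $1/L$ and round $w_j$ down to a multiple of $1/(Ls)$. This produces a member of $\ms A$ at a cost of $O(\delta_L+1/L)$ in the norm $\gamma_2$. By the choice of $\eta$, $L$ and $\kappa$, we have found a decomposition \eqref{eq:decomp}, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\Gamma=\min\{K^p,\Lambda_p(C_*\e),\e^2n^{1-\tau}\}$. We must show that $\dd_p(n,\e,K)\gtrsim\Gamma\e^{-2}\log n$. Fix a constant $\e_0\in(0,\frac12]$ with $\kappa\e_0^{-2}\ge10$ and $C_*\e_0\le1$.

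A family of $n$ independent random signs is $1$-incompressible, and the $p$-th powers of its distances all equal $2^{p-1}$. Under \eqref{eq:add}, the ratio of any two distances in the image is at most $3$, so $n\le7^d$ by comparing volumes. This settles the cases $\e>\e_0$ and $n^{1-\tau}<\e_0^{-2}$, in which $\Gamma\e^{-2}\lesssim1$.

In the other cases we may assume that $\e^2n^{1-\tau}\ge1$. Indeed, raising $\e$ to $n^{-(1-\tau)/2}\le\e_0$ does not increase $\dd_p(n,\e,K)$, and it gives $\Gamma\e^{-2}$ its largest possible value $n^{1-\tau}$. Thus $\Gamma\ge1$. Choose a power of two $M\in(\Gamma/2,\Gamma]$ and an odd integer $k\in[\kappa\e^{-2}/2,\kappa\e^{-2}]$, and put $N=\lfloor n/(8M)\rfloor$. Then $k\ge5$ and $16Mk\le n^{1-\tau}$, so $N\ge n/(16M)\ge kn^\tau$. In particular $k\le N^{1-\tau}$ and $\log N\ge\tau\log n$. The set $\ms S$ of Proposition \ref{prop:lower} is $K$-incompressible and has at most $n$ points. Any map on it that satisfies \eqref{eq:add} becomes $\e$-faithful after a translation. Therefore $\dd_p(n,\e,K)\gtrsim Mk\log N\gtrsim\Gamma\e^{-2}\log n$.
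\end{proof}

\section{Proof of Theorem \ref{thm:sub}}

A subspace of small dimension may use many coordinates, so we replace the bound on $|J_I|$ by a packing estimate. Its proof is the translation argument used for the dual Sudakov inequality (see \cite[Section~3.3]{LT91}).

\begin{lemma}\label{lem:pack}
Let $F\subseteq\ell_p$ be a subspace of dimension $d\geq1$, and let $\{J_I\}$ be $M$ subsets of $\N$ such that each coordinate lies in at most two of them. For at least two thirds of the indices $I$, the following holds for every $\rho>0$. Any subset of $\{w\1_{J_I}:\ w\in\B_F\}$ whose mutual distances exceed $\rho$ has at most $2\exp(Cd/(\rho M^{1/p}))$ elements, where $C=C(p)$.
\end{lemma}

\begin{proof}
Let $W$ be a random vector in $F$ with density proportional to $e^{-\|w\|_p}$. Then $\|W\|_p$ has the gamma distribution with shape $d$, so $\E\|W\|_p^p\lesssim d^p$. The seminorms $q_I(w)=\|w\1_{J_I}\|_p$ satisfy $\sum_Iq_I(w)^p\le2\|w\|_p^p$. Hence for at least two thirds of the indices, $\E q_I(W)\le a$, where $a\asymp dM^{-1/p}$. For such $I$, the set $U=\{w\in F:\ q_I(w)\le2a\}$ has probability at least $\frac12$. Suppose that $w_1,\ldots,w_m\in\B_F$ satisfy $q_I(w_i-w_j)>\rho$ for $i\ne j$. Then the translates $U+(4a/\rho)w_i$ are disjoint, and each has probability at least $\frac12e^{-4a/\rho}$. So $m\le2e^{4a/\rho}$.
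\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Constants may now depend on $r$. For $p=2$ the upper bound follows from \cite{JL84}. For $p=1$ it follows from Theorem \ref{thm:main}, since $t\mapsto t^r$ is Lipschitz on $[0,3]$. For the other values of $p$, apply Corollary \ref{cor:mixed} with error $c\e$ and $\delta=c\e^{1/r}$, where $c$ is small. The factor $\delta^{-p}$ is absorbed in the exponential.

We turn to the lower bound. For small $\e$, a map that preserves $r$-th powers of distances up to $\e$ is $O(\e)$-faithful after a translation. So it suffices to consider $\e$-faithful maps $f:\ms S\to F$, where $F\subseteq\ell_p$ has dimension $d$. We use the results of Section \ref{sec:lower} with $\tau=\frac12$. We take $k$ to be the largest odd integer below a small constant multiple of $\e^{-2}$, and $N=\lfloor n/(8M)\rfloor$. The number $M$ will not depend on $n$, so $N\ge\max\{\sqrt n,k^2\}$ for large $n$. If $p=2$, then $F$ is isometric to $\ell_2^d$, and Proposition \ref{prop:lower} applies with $M=1$.

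For $p\neq2$, let $\eta$ be a small constant and let $M$ be the largest power of two with $M\le\Lambda_p(C_\eta\e)$. By Proposition \ref{prop:local} and Markov's inequality, some leaf $I$ satisfies both the conclusion of Lemma \ref{lem:pack} and $\sum_{j\notin J_I}|g_j|^p\le3\eta$. By \eqref{eq:envelope}, the vectors \eqref{eq:yz} of this leaf satisfy
\begin{equation}\label{eq:tail}
\forall\ a\in\{y^1,\ldots,y^N,z^1,\ldots,z^N\},\qquad\|a-a\1_{J_I}\|_p^p\lesssim\eta+\e.
\end{equation}

\smallskip
\noindent\emph{The case $p\notin\{1,2\}$.} Here the sets $S_l$ can be arbitrary. For $i\ne i'$ we have $\|y^i-y^{i'}\|_p^p\ge\sigma/2-\e\geq8^{-p}-\e$. If $\eta$ and $\e$ are small, then by \eqref{eq:tail} the mutual distances of the $N$ vectors $y^i\1_{J_I}$ exceed $\frac1{16}$. Lemma \ref{lem:pack} gives
\begin{equation}
d\gtrsim M^{1/p}\log(N/2)\gtrsim\Lambda_p(p^2C_\eta\e)\log n\gtrsim\Lambda_p(4p^2C_\eta\e)\frac{\log n}{\e^2}.
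\end{equation}

\smallskip
\noindent\emph{The case $p=1$.} Talagrand \cite{Tal90} proved that every $d$-dimensional subspace of $L_1$ embeds linearly with distortion $1+\e$ into $\ell_1^D$, where $D=\lceil C\e^{-2}d\log(2d)\rceil$ and $C$ is universal. At the cost of a constant factor in $\e$, we may therefore assume that $F\subseteq\ell_1^D$. We will choose the sets $S_l$ so as to rule out the dimension $d=\lfloor c_1Mk\log N\rfloor$, for a small constant $c_1$. This suffices, because $Mk\asymp\e^{-3}$.

Let $\rho$ be a small constant. Call a pair $(F,J)$, where $F\subseteq\ell_1^D$ has dimension $d$ and $J\subseteq\{1,\ldots,D\}$, \emph{thin} if the set $\{w\1_J:\ w\in\B_F\}$ contains a $\rho$-net of itself with at most $2\exp(Cd/(\rho M))$ points. Here $C$ is the constant of Lemma \ref{lem:pack}. Fix a $(\rho/d)$-net of $\B_{\ell_1^D}$ with at most $(3d/\rho)^D$ points. Label each $F$ by the $d$ net points nearest to the vectors of an Auerbach basis of $F$. Vectors of $\B_F$ have coefficients in $[-1,1]$ in such a basis. So if $F$ and $F'$ have the same label, then every point of $\B_F$ is within $2\rho$ of a point of $F'$, and hence within $4\rho$ of $\B_{F'}$.

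For each label and each $J$ that arise from a thin pair, select one such pair and one net as in the definition. Let $\ms A$ consist of the matrices $(\sigma^{-1}\|\tilde y^i-\tilde z^l\|_1)_{i,l}$ for which all $\tilde y^i,\tilde z^l$ belong to one selected net. For fixed $\e$, both $d$ and $D$ are polylogarithmic in $N$. Thus, if $c_1$ is small in terms of $\rho$ and $\theta$, and $N$ is large,
\begin{equation}
|\ms A|\le2^D\Big(\frac{3d}\rho\Big)^{Dd}\Big(2e^{Cd/(\rho M)}\Big)^{2N}\le N^{\theta kN}.
\end{equation}
Choose $S_1,\ldots,S_N$ by Lemma \ref{lem:count}, and suppose that $f:\ms S\to F$ is $\e$-faithful. For the leaf $I$ found above, the pair $(F,J_I\cap\{1,\ldots,D\})$ is thin. By \eqref{eq:tail}, all the vectors $y^i,z^l$ are then within $O(\eta+\e+\rho)$ of points $\tilde y^i,\tilde z^l$ of one selected net.

For $y\in\ell_1^D$, let $\Phi(y)\in L_2(\{1,\ldots,D\}\times\R)$ be the indicator of the set of pairs $(j,t)$ with $t$ between $0$ and $y_j$. Then $\Phi(0)=0$ and $\|\Phi(y)-\Phi(z)\|_2^2=\|y-z\|_1$. So \eqref{eq:hilbert} gives
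\begin{equation}
\gamma_2\Big(\big(\|y^i-z^l\|_1-\|\tilde y^i-\tilde z^l\|_1\big)_{i,l}\Big)\lesssim\sqrt{\eta+\e+\rho}.
\end{equation}
When $\eta$, $\rho$ and $k\e^2$ are small enough, this and \eqref{eq:cross} yield a decomposition \eqref{eq:decomp}. This contradiction completes the proof.
\end{proof}

\end{document}
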